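\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Duality of Chordal SLE with Singular Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\kappa>4$ and suitable forces, the final hull of a chordal SLE$(\kappa;\vec\rho)$ process is known to be bounded by an SLE$(16/\kappa;\vec\rho\,')$ trace. We show that this duality persists under deterministic drifts that make the driving function singular with respect to Brownian motion, and that the critical integrability of the drift is $L^{1+4/\kappa}$. For $1+4/\kappa\le p<2$, the outer boundary can be coupled to equal the dual trace with probability tending to one as the $L^p$ norm of the drift tends to zero, and for a generic drift in $L^p$ the two laws are equivalent. For $p<1+4/\kappa$ and a generic drift in $L^p$, they are mutually singular. We also obtain duality for a class of L\'evy driving functions with dense jumps.
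\end{abstract}

\section{Introduction}
A chordal Loewner chain is a growing family of hulls $K(t)$ in the upper half-plane $\HH$, encoded by a real driving function $\xi$. The choice $\xi=\sqrt\kappa B$, with $B$ a Brownian motion, gives Schramm's SLE$(\kappa)$ (\cite{S}). For $\kappa\le4$ the hulls are simple arcs, and each hull determines the driving function that produced it. For $\kappa>4$ they have interior, and most of the trace is hidden behind the boundary (\cite{RS}). Duplantier (\cite{Dup}) predicted that this boundary looks like an SLE$(\kappa')$ curve, where $\kappa'=16/\kappa$.

Dub\'edat (\cite{D1}) turned the prediction into conjectural identities in law. Zhan (\cite{Z1}) proved such an identity for the final hull of an SLE$(\kappa;\vec\rho)$ process; it is recalled in Proposition \ref{dual1} below. Further cases are in \cite{D2} and \cite{Z2}. Miller and Sheffield used the Gaussian free field to treat general forces (\cite{MS1}), and then interior points and stopping times (\cite{MS4}). A version for loop measures is in \cite{ACSW}.

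In these results the driving function is locally absolutely continuous with respect to $\sqrt\kappa B$ away from collisions with force points. By the Cameron--Martin theorem, adding a drift $b(t)\,dt$ with $b\in L^2$ changes the law of the boundary to an equivalent one. If $b$ is not locally square integrable, the driving function becomes singular, and this argument gives nothing. For drivers beyond that class, the work we know of concerns the phases and the regularity of the hulls rather than the law of their boundary; see for instance \cite{GW} and \cite{PS}.

In this paper we find the exact integrability that duality requires. Let $\mu_b$ be the law of the outer boundary in Zhan's theorem after the drift $b$ is added, and let $\mu'$ be the law of the dual trace, so that his theorem reads $\mu_0=\mu'$. Our main result, Theorem \ref{main}, says the following for every $\kappa>4$.
\begin{itemize}
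\item If $1+4/\kappa\le p<2$, then $\mu_b\to\mu'$ in total variation as $\|b\|_p\to0$. Moreover $\mu'\ll\mu_b$ for every $b\in L^p$, and the two laws are equivalent for generic $b\in L^p$.
\item If $1\le p<1+4/\kappa$, then $\mu_b\perp\mu'$ for generic $b\in L^p$.
\end{itemize}
Here ``generic'' is meant in the sense of Baire category, and we show that it cannot be replaced by ``every''. A generic $b\in L^p$, $p<2$, is square integrable on no interval. In the first case the driving function is thus singular on every time interval, and yet the boundary has every almost sure property of the SLE$(\kappa';\vec\rho\,')$ trace.

The exponent has a simple heuristic explanation. A drift of size $1/r$ has a noticeable effect in time $r^2$. What happens in such a time interval remains visible on the boundary with probability about $r^{1-4/\kappa}$. So the drift should cost $|b|^{1+4/\kappa}$ per unit time. The proof uses the known duality as an input, to show that hulls started from nearby points can be made to coincide. It then combines this with an energy estimate for the backward Loewner flow. We treat only drifts that do not depend on $B$.

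Section \ref{prelim} collects the facts we quote. Section \ref{geom} estimates how close the boundary comes to the starting point, and shows that oscillating drifts create flat pieces of boundary. Section \ref{coupl} couples the hulls with and without drift. Section \ref{appli} contains the main theorem and the application to L\'evy processes.

\section{Preliminary}\label{prelim}
Throughout, $\kappa>4$, $\kappa'=16/\kappa$, and
$$a=1-4/\kappa=1-\kappa'/4\in(0,1).$$
The critical exponent $1+4/\kappa$ equals $2-a$. Constants $c,C>0$ may change from line to line.

\subsection{Loewner chains with drift}
Let $g_t$ solve $\pa_tg_t=2/(g_t-\xi(t))$, $g_0(z)=z$. We call $(K(t),\xi(t))$ the {\it state} at time $t$. It determines $t$, since $K(t)$ has half-plane capacity $2t$. The {\it base} $[\alpha_-(t),\alpha_+(t)]$ is the smallest interval off which $g_t^{-1}$ extends conformally by reflection. A {\it trajectory} is a real solution of the Loewner equation. Boundary values of conformal maps are nontangential limits.

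We use the following standard facts (\cite[Chapters 3 and 4]{Law}). A hull of radius $\rho$ about a real point has capacity at most $\rho^2$, and its map moves points by at most $3\rho$. The radius of $K(t)$ about $\xi(0)$ is at most $C(\sqrt t+\sup_{s\le t}|\xi(s)-\xi(0)|)$, and its diameter is at most the length of the base. If $\Imm z=v$, then
\begin{equation}\label{der}
v/\sqrt{v^2+4t}\le|(g_t^{-1})'(z)|\le\sqrt{v^2+4t}/v.
\end{equation}
We have $u<\alpha_-(t)$ exactly when the trajectory that equals $u$ at time $t$ stays below $\xi$ on $[0,t]$. By comparison of solutions, $\alpha_-(t)$ is therefore a $1$-Lipschitz function of $\xi$ in the uniform norm.

If $\xi=\sqrt\kappa B$, the distance from $\xi$ to a trajectory is $\sqrt\kappa$ times a Bessel process. Its dimension is $2-a$ for the forward flow and $a$ for the backward flow. A Bessel process of dimension $d<2$ started from $y$ avoids $0$ up to time $t$ with probability at most $C(y/\sqrt t)^{2-d}$.

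Let $x,p_1,\dots,p_N$ be distinct reals, $N\ge1$, and let $b\in L^1_{\rm loc}[0,\infty)$. The {\it SLE$(\kappa;\vec\rho)$ process with drift $b$} started from $(x;\vec p)$ is driven by the maximal solution of
\begin{equation}\label{sde}
d\xi=\sqrt\kappa\,dB+\sum_j\frac{\rho_j\,dt}{\xi(t)-p_j(t)}+b(t)\,dt,\qquad p_j(t)=g_t(p_j),\quad\xi(0)=x.
\end{equation}
Let $T$ be its lifetime, and let $\QQ_b$ be the law of the final hull $K(T^-)=\bigcup_{t<T}K(t)$. If this hull is bounded, its {\it outer boundary} is the boundary in $\HH$ of the unbounded component of $\HH\setminus\overline{K(T^-)}$. Otherwise we give the outer boundary a cemetery value. Since (\ref{sde}) is solved pathwise, the Cameron--Martin theorem gives, for every event $A$,
\begin{equation}\label{CM}
\QQ_{b_0+b}(A)^2\le e^{\|b_0\|_2^2/\kappa}\,\QQ_b(A),\qquad b_0\in L^2.
\end{equation}

We need two results of \cite{SW}, both for $b=0$. First, the process is M\"obius invariant up to time-change if $\infty$ is given the force that makes the total $\kappa-6$. Second, let
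\begin{equation}\label{M}
M^{\vec\rho}=\prod_jg_t'(p_j)^{\frac{\rho_j(\rho_j+4-\kappa)}{4\kappa}}|\xi(t)-p_j(t)|^{\frac{\rho_j}\kappa}\prod_{i<j}|p_i(t)-p_j(t)|^{\frac{\rho_i\rho_j}{2\kappa}}.
\end{equation}
If $\vec\rho\,^*$ differs from $\vec\rho$ only at points not yet swallowed, then $M^{\vec\rho\,^*}/M^{\vec\rho}$ is a local martingale for SLE$(\kappa;\vec\rho)$, and weighting by it gives SLE$(\kappa;\vec\rho\,^*)$. Both results also hold with $\kappa'$ in place of $\kappa$.

\subsection{Duality without drift}
\begin{Proposition}[{\cite[Lemma 5.1 and Theorem 5.1]{Z1}}]\label{dual1}
Let $p_1<x_1<p_3<x_2<p_2$, $C_1\le1/2$ and $C_2=1-C_1$. Put
$$\vec\rho(k)=\big(-\tfrac k2,\ C_1(k-4),\ C_2(k-4),\ \tfrac12(k-4)\big).$$
The final hull of SLE$(\kappa;\vec\rho(\kappa))$ started from $(x_2;x_1,p_1,p_2,p_3)$ is a.s.\ bounded. Its outer boundary has the law of the SLE$(\kappa';\vec\rho(\kappa'))$ trace started from $(x_1;x_2,p_1,p_2,p_3)$, which is a crosscut of $\HH$ from $x_1$ to a point of $(x_2,p_2)$.
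\end{Proposition}

\begin{Proposition}\label{dual2}
Let $w<x$, let $\xi=w+\sqrt\kappa B$, and let $T_x$ be the time at which $x$ is swallowed. Then $K(T_x)$ has the law of the hull generated by an SLE$(\kappa';-\frac{\kappa'}2,-\frac{\kappa'}2,\frac{\kappa'}2-2)$ trace started from $(x;w,x^+,x^-)$ and stopped on hitting $(-\infty,w)$.
\end{Proposition}
For $\kappa\ge8$ this is \cite[Theorem 5.2]{Z1}. For all $\kappa>4$ it is the duality of \cite[Theorem 1.4 and Section 7.4]{MS1}, applied to SLE$(\kappa;\kappa-6)$ from $w$ to $x$ with force point $\infty$. When $\kappa<8$ the dual trace bounces off $(x,\infty)$, and the force point $x^+$ follows the rightmost point hit.

\subsection{Distances between measures}
For finite measures, let $\|\mu-\nu\|$ be the total mass of $|\mu-\nu|$, and let $H(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. The Hellinger distance $H$ is a metric and does not increase under measurable maps. We have $H^2\le\|\mu-\nu\|$, and $\|\mu-\nu\|\le2H$ for probability measures. The next lemma is a form of the Hellinger process criterion (\cite[Chapter V]{JS}).

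\begin{Lemma}\label{chain}
Let $P$ and $Q$ be the laws of two Markov chains with the same initial law. Let $h_k$ be the squared Hellinger distance between their transition kernels at the position occupied at step $k$. Then for $\eps\in(0,1)$,
$$\|P-Q\|\le C\Big(\sqrt\eps+P\Big[\sum_kh_k>\eps\Big]\Big).$$
\end{Lemma}
{\bf Proof.} Let $Q'$ use the kernel of $Q$ at step $k$ if $\sum_{j\le k}h_j\le\eps$, and that of $P$ otherwise. Along every path, the product of the one-step affinities of $P$ and $Q'$ is at least $1-\eps/2$. Hence $\int\sqrt{dP\,dQ'}\ge1-\eps/2$, and $\|P-Q'\|\le2\sqrt\eps$. Finally $\|Q-Q'\|\le2Q'[\sum h_k>\eps]$. $\Box$

\section{Geometric Properties}\label{geom}
\subsection{Distance from the starting point}
\begin{Lemma}\label{near}
Let $\beta$ be the dual trace of Proposition \ref{dual2} with $w=0$ and $x=1$. Then $\PP[\dist(0,\beta)<\eps]\le C\eps^a$.
\end{Lemma}
{\bf Proof.} The map $z\mapsto1-1/z$ turns $\beta$ into an SLE$(\kappa';\frac{\kappa'}2-2,-\frac{\kappa'}2,\frac{3\kappa'}2-4)$ trace started from $(0;0^-,0^+,1)$, stopped at the time $\zeta$ when $1$ is swallowed. Let $U$ be its driving function, and let $V_-,V_+,O$ be the images of the force points. Put $X=O-U$, $S=O-V_-$ and $\theta=X/S$. The process $S$ increases from $1$ and bounds the diameter of the hull. So it suffices to show that
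$$\pi(R):=\PP[S\text{ reaches }R\text{ before }\zeta]\le CR^{-a}.$$

Changing the force at $1$ to $\kappa'/2$ in (\ref{M}) gives the local martingale
$$N=\Big(\frac{g_t'(1)}{O-V_+}\Big)^aS^a\,\theta^{a\kappa/4},\qquad N_0=1.$$
Koebe's $1/4$ theorem gives $O-V_+\le4g_t'(1)$. Hence for each $\theta_0\in(0,a/8]$,
\begin{equation}\label{big}
\PP[S\ge R\text{ and }\theta\ge\theta_0\text{ at some time before }\zeta]\le C(\theta_0)R^{-a}.
\end{equation}

Now run the process from the time when $S=R$ until $S=2R$, or $\theta\ge\theta_0$, or time $\zeta$. On this interval $X\le2\theta_0R$ and $U-V_-\ge X/(2\theta_0)$, so $dS\le4\,dt/X$. Since $0\le V_+-U\le X$, the drift of $X$ is
$$\frac{3\kappa'/2-2}{X}-\frac{\kappa'/2}{V_+-U}+\frac{2-\kappa'/2}{U-V_-}\le\frac{\kappa'-2+4\theta_0}X.$$
By It\^o's formula, the drift of $X^{a/2}$ is at most
$$\tfrac a2\big(-2a+4\theta_0+\tfrac{\kappa'a}4\big)X^{a/2-2}\le-\tfrac{a^2}4X^{a/2-2}.$$
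So, conditionally on the past, $\EE\int X^{a/2-2}dt\le C(\theta_0R)^{a/2}$, and therefore $\EE\int dt/X\le C\theta_0R$. For $S$ to reach $2R$ in this interval we need $\int dt/X\ge R/4$, which has conditional probability at most $C\theta_0$. Fix $\theta_0$ so that this is at most $1/4$. With (\ref{big}) we get $\pi(2R)\le CR^{-a}+\pi(R)/4$. Since $2^a<4$, the claim follows by iteration. $\Box$

\subsection{Flat pieces of the boundary}
This subsection is used only to prove that the exponent $2-a$ is sharp. Fix $1\le p<2-a$ and $0<\eta<(2-a-p)/6$, and put $\gamma=\eta/20$. The scale $r$ ranges over $\{2^{-j}\}$. Call a set $\Gamma$ {\it $r$-flat} if there is a line segment of length $\ell\in[r^3,r^\gamma]$ all of whose points are within $r^\gamma\ell$ of $\Gamma$.

\begin{Lemma}\label{noflat}
Almost surely, every compact subarc in $\HH$ of the dual trace of Proposition \ref{dual1} is $r$-flat for only finitely many $r$.
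\end{Lemma}
{\bf Proof.} By Girsanov's theorem it suffices to consider the part of a standard SLE$(\kappa')$ trace in a compact subset of $\HH$. Take $n$ points in a compact subset of $\HH$ with mutual distances at least $s$, where $\eps<s\le1$. By \cite[Theorem 1.1]{RZ}, the trace comes within $\eps$ of all of them with probability at most $C_n(\eps/s)^{n(1-\kappa'/8)}$. At the cost of a constant factor in the tolerance, the ends of the segment may be taken on a grid of mesh $r^4$. This leaves $O(r^{-16})$ segments. Taking $n$ equally spaced points on each, we see that $r$-flatness has probability at most $C_nr^{-16+n\gamma(1-\kappa'/8)}$. This is summable for large $n$. $\Box$

\medskip
The next lemma rests on the classical fact that a rapidly oscillating driving function acts like a driving measure.

\begin{Lemma}\label{osc}
Let $\Lambda$ be large, let $1/\delta$ be a large integer, and put $y=\delta^{1/9}$. Let $\omega$ be continuous on $[0,1]$ with $|\omega|\le\Lambda/4$, and with oscillation at most $\delta^{1/3}$ on intervals of length $\delta$. Let $\Phi$ be the time-one map in $\HH$ of
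$$\dot z=\frac{-2}{z-\Lambda\cos(2\pi s/\delta)-\omega(s)}.$$
There is a holomorphic $\Psi$ on $\{|z|<2\}$, with $|\Psi(z)-z|\le C/\Lambda$ and $\Imm\Psi(0)\ge1/\Lambda$, such that every point of $\Psi([-\frac12,\frac12])$ is within $Cy$ of $\Phi([-1,1])$.
\end{Lemma}
{\bf Proof.} For $z\in\HH$, the average of $-2/(z-\Lambda\cos\phi)$ over $\phi$ is $v(z)=2i/\sqrt{\Lambda^2-z^2}$. On $\{|z|<\Lambda/2\}$ this function is holomorphic, with $1/\Lambda\le\Imm v\le|v|\le C/\Lambda$ and $|v'|\le1$. Let $\Psi$ be the time-one map of $\dot z=v(z-\omega(s))$. It has the first two properties.

Start the original equation at $z$ with $|z|<2$ and $\Imm z\ge y$. The imaginary part increases, so in one period the solution moves by at most $2\delta/y$. Freezing $z$ and $\omega$ during a period shows that the increment is $\delta\,v(z-\omega)+O(\delta\cdot\delta^{1/3}/y^2)$. The error is $O(\delta y)$, so the discrete Gronwall inequality gives $|\Phi(z)-\Psi(z)|\le Cy$.

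Let $z=x+2iy$ with $|x|\le1/2$. Cauchy's estimate gives $|\Phi'(z)|\le C$, so $\Phi(z)$ is within $Cy$ of $\pa\Phi(\HH)$. By Beurling's estimate, a Brownian motion from $\Phi(z)$ leaves $\Phi(\HH)$ within distance $Cy$ with probability at least $1/2$. The harmonic measure of $[-1,1]$ seen from $z$ exceeds $1/2$. Hence $\Phi([-1,1])$ comes within $Cy$ of $\Phi(z)$, and so of $\Psi(x)$. $\Box$

\begin{Lemma}\label{flat}
Fix $x\in\R$. There is a residual set of $b\in L^p[0,\infty)$ for which the chain driven by $\xi(t)=x+\sqrt\kappa B(t)+\int_0^tb$ a.s.\ has the following property. For every rational $q>0$ and every nondegenerate compact interval $I\subset(\alpha_-(q),\alpha_+(q))\setminus\{\xi(q)\}$, the set $g_q^{-1}(I)$ is $r$-flat for infinitely many $r$.
\end{Lemma}
{\bf Proof.} By countability and reflection, we may fix $q$ and $I$ and consider only the event $\mathcal A=\{I\subset(\alpha_-(q),\xi(q))\}$. Let $\mathcal N_r$ be the event that $\mathcal A$ holds but $g_q^{-1}(I)$ is not $r$-flat. Let $b_0\in L^2\cap L^p$ and $\eps>0$. We will find $r<\eps$ and a nonempty open set of drifts, within distance $\eps$ of $b_0$, on which $\PP[\mathcal N_r]<\eps$. Taking the union over $b_0$ gives a dense open set. Intersecting these sets over $\eps=2^{-n}$ and applying the Borel--Cantelli lemma then finishes the proof.

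Let $\xi^0$ be the driving function with drift $b_0$. We write w.h.p.\ for ``with probability tending to $1$ as $r\to0$''.

{\it Step 1: the perturbation.} Put $\Lambda=\log(1/r)$ and $\delta=1/\lceil r^{-\eta}\rceil$. Divide $[0,q]$ into cells of length $2r^2$. Mark each full cell with probability $r^{2-a-2\eta}$, independently of the others and of $B$. Let $f$ be continuous, with $f(0)=0$, and constant off the marked cells. On a marked cell $[t,t+2r^2]$, let it rise linearly by $3\Lambda r$ during the first half, and then satisfy
$$f(t+r^2+r^2s)-f(t)=\Lambda r\,(2+\cos(2\pi s/\delta)),\qquad0\le s\le1.$$
W.h.p.\ at most $r^{-a-3\eta}$ cells are marked. In that case
$$\|f'\|_p^p\le Cr^{2-a-3\eta}\big(\Lambda/(r\delta)\big)^p\to0,$$
and so $\|f\|_\infty\to0$. Let $\xi=\xi^0+f$. By L\'evy's modulus of continuity, w.h.p.\ the oscillation of $\xi^0$ is at most $\Lambda r/8$ on all intervals of length $2r^2$, and at most $r\delta^{1/3}/2$ on all intervals of length $r^2\delta$.

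Fix $u_1<u_2$ in the interior of $I$. If $\mathcal A$ holds for a function uniformly close to $\xi^0$, then for $\xi^0$ we have $\alpha_-(q)<u_1<u_2<\xi^0(q)$. We work on this last event. The $\xi^0$-trajectories that end at $u_1$ and $u_2$ at time $q$, run backward, meet $\xi^0$ at times $0<s_1<s_2<q$.

{\it Step 2: some marked cell stays visible.} Let $\tau_0=s_2$. Let $\tau_{k+1}<\tau_k$ be the time at which the backward trajectory started at time $\tau_k$ from $\xi^0(\tau_k)-r$ meets $\xi^0$. Trajectories do not cross. So, by induction, every $\xi^0$-trajectory that is below $\xi^0$ at time $\tau_k$ survives until time $q$ and ends below $u_2$.

Given $\xi^0(q)$, the reversal of $\xi^0$, stopped before time $0$, is absolutely continuous with respect to a Brownian motion of variance $\kappa$. For statements that hold w.h.p.\ we may therefore treat it as one. Then the variables $(\tau_k-\tau_{k+1})/r^2$ are independent hitting times of a Bessel process of dimension $a$, with tail $O(t^{-(2-a)/2})$. For $n=\lfloor r^{a-2+\eta}\rfloor$ it follows that $\tau_0-\tau_n\to0$ in probability. Also, w.h.p.\ at least $cn$ of these $n$ gaps exceed $2r^2$. So the last full cells preceding $\tau_0,\dots,\tau_n$ include at least $cn$ distinct cells. Since $nr^{2-a-2\eta}\to\infty$, w.h.p.\ one of them is marked. Let $t_*$ be its right end, and put
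$$z_*=\xi(t_*)-\Lambda r,\qquad J=[z_*-r,z_*+r].$$

We claim that the $\xi$-trajectories started from $J$ at time $t_*$ survive until $q$ and end in the interior of $I$. Let $Y$ be the distance from such a trajectory to $\xi$. Let $Y^0$ be the corresponding distance for $\xi^0$, with $Y^0(t_*)=Y(t_*)$. By the oscillation bound, $Y^0$ is positive up to the next $\tau_k$, and hence up to $q$. The $\xi^0$-trajectory ends in $(u_1,u_2)$ w.h.p., because $t_*\to s_2$ and the trajectory of $u_1$ is at positive distance from $\xi^0$ at time $s_2$. The difference $D=Y-Y^0$ satisfies
$$dD=df+\Big(\frac2Y-\frac2{Y^0}\Big)dt=df-\frac{2D}{YY^0}\,dt.$$
So $D\ge0$ is preserved wherever $f$ is nondecreasing. Over one cell, $\int2\,dt/Y^0$ is the displacement of a trajectory. It is at most the oscillation of $\xi^0$ plus $2\sqrt{2r^2}$, hence at most $\Lambda r/2$. On the second half of a marked cell, $f$ exceeds its value at the start of the cell by at least $\Lambda r$. Thus $D\ge0$ there too, and the trajectory survives. The linear equation also gives $|D|\le C\|f\|_\infty$, which proves the claim.

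{\it Step 3: flatness.} By the claim, $g_q^{-1}(I)\supset g_{t_*}^{-1}(J)$. We have $g_{t_*}^{-1}(z_*+rz)=G(\Phi(z))$, where $G(z)=g^{-1}_{t_*-r^2}(z_*+rz)$, and $\Phi$ is the map of Lemma \ref{osc} with $\omega(s)=(\xi^0(t_*-r^2s)-\xi^0(t_*))/r$. Let $A=|G'(\Psi(0))|$. By (\ref{der}), $cr^2/\Lambda\le A\le C\Lambda$. By Koebe's distortion theorem, $|G'|\le CA$ and $|G''|\le C\Lambda A$ within distance $1/(2\Lambda)$ of $\Psi(0)$. So on $[-\sqrt y,\sqrt y]$ the map $G\circ\Psi$ is within $C\Lambda yA$ of its linearization at $0$. The linearization traces a segment of length $\ell\asymp\sqrt yA$, and by Lemma \ref{osc} all its points are within $C\Lambda\sqrt y\,\ell$ of $g_{t_*}^{-1}(J)$. Since $\sqrt y\asymp r^{\eta/18}$, the set $g_q^{-1}(I)$ is $r$-flat for small $r$.

Step 3 uses only the bounds on $\omega$, which hold with room to spare, and the claim about $J$. For fixed $r$, both persist under small uniform changes of $\xi$ on $[0,q]$. By Fubini's theorem we can fix a small $r$ and a choice of marks such that $\|f'\|_p<\eps$ and, with probability greater than $1-\eps$, the event $\mathcal N_r$ fails on a whole uniform neighborhood of $\xi$. Then $\PP[\mathcal N_r]<\eps$ for all drifts close enough to $b_0+f'$ in $L^p$. $\Box$

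\section{Coupling of Hulls with and without Drift}\label{coupl}
This section is devoted to the following theorem, in which the forces are arbitrary.

\begin{Theorem}\label{stable}
Suppose that the final hull of (\ref{sde}) is a.s.\ bounded when $b=0$. Then $\|\QQ_b-\QQ_0\|\to0$ as $b\to0$ in $L^{2-a}_{\rm loc}[0,\infty)$.
\end{Theorem}

\subsection{Moving the starting point}
The {\it loss} of a family of probability measures is $1$ minus the mass of the largest measure lying below all of them. It does not increase when one Markov kernel is applied to every member.

\begin{Lemma}\label{loss}
The laws of the states at time $t$ of the chains driven by $w+\sqrt\kappa B$, $|w|\le r$, have loss at most $C(r/\sqrt t)^a$.
\end{Lemma}
{\bf Proof.} We first consider the state at time $T_1$, for small $r$. It is a function of $K(T_1)$, because $\xi(T_1)=\alpha_+(T_1)$. Let $P^w$ be the law of the dual trace $\beta$ in Proposition \ref{dual2} with $x=1$. By (\ref{M}), the local density of $P^w$ with respect to $P^0$ is $m_t(w)/m_t(0)$ divided by its initial value, where
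$$m_t(w)=g_t'(w)^{c_0}|g_t(w)-U|^{c_1}|g_t(w)-V_+|^{c_2}|g_t(w)-V_-|^{c_3}.$$
Here $g_t$ and $U$ are the Loewner maps and the driving function of $\beta$, $V_\pm$ are the images of $1^\pm$, and the $c_i$ depend only on $\kappa$. Let $d_t=\dist(0,\beta[0,t])$. On $\{|z|<d_t\}$ the map $g_t$ is univalent and omits $U$ and $V_\pm$. By Koebe's theorems, the density is at least $1-Cr/d_t$ as long as $d_t>Cr$. If $d=\dist(0,\beta)$ exceeds $Cr$, the stopping rules for $w$ and for $0$ agree. Letting $t$ increase to the lifetime, we obtain
$$P^w\ge(1-Cr/d)_+\,P^0,\qquad|w|\le r.$$
By Lemma \ref{near} and $a<1$, the loss at $T_1$ is at most $\EE[1\wedge Cr/d]\le Cr^a$.

Let $R$ be a small constant, let $r<R/2$, and put $\tau=T_R\wedge T_{-R}$. The hull $K(T_{\pm R})$ determines whether $\tau=T_{\pm R}$. So by scaling and reflection, the loss at $\tau$ is at most $C(r/R)^a$.

Let $\sigma_\rho$ be the time at which the hull reaches radius $\rho$ about $0$, and let $L(r)$ be the loss at $\sigma_1$. We claim that, given any state at time $\sigma_{R/2}$,
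\begin{equation}\label{two}
\PP[\tau\ge\sigma_1]\le CR^{3a/2}.
\end{equation}
Indeed, the event $\sigma_1-\sigma_{R/2}\le\sqrt R$ has probability at most $Ce^{-c/\sqrt R}$. Off this event, $\tau\ge\sigma_1$ forces the trajectories of $R$ and $-R$, which start within $CR$ of $\xi$, to survive for time $\sqrt R$. Each does so with probability at most $CR^{3a/4}$. One of the two events is increasing in the increments of $B$ and the other is decreasing. Harris' inequality, applied on dyadic grids and then in the limit, gives (\ref{two}).

Split the law of the state at $\sigma_1$ according to whether $\tau<\sigma_1$. The first part is the image of the law at $\tau$ under a sub-Markov kernel. The second is the image of the law at $\sigma_{R/2}$ under a kernel of mass at most $CR^{3a/2}$. Neither kernel depends on $w$. Applying them to the two common lower bounds gives
$$L(r)\le C(r/R)^a+CR^{3a/2}L(2r/R).$$
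Fix $R$ with $CR^{3a/2}(2/R)^a\le1/2$. Since $L\le1$, iteration gives $L(r)\le Cr^a$. As $\sigma_1\le1/2$, the same bound holds at time $1$, and scaling finishes the proof. $\Box$

\subsection{An energy estimate}
\begin{Theorem}\label{fixed}
Let $S_b$ be the law of the state at time $t$ of the chain driven by $\sqrt\kappa B+\int_0^\cdot b$. Then
$$H(S_b,S_0)^2\le C\int_0^t\frac{|b(u)|^{2-a}}{(t-u)^{a/2}}\,du,$$
where $C$ depends only on $\kappa$.
\end{Theorem}
The proof uses the Laurent coefficients of the Loewner map as a diffusion, as in \cite{BB}, and compares two Fokker--Planck equations in the manner of \cite{BRS}. Such a comparison normally costs $\int b^2$. The gain comes from Lemma \ref{loss}.

\medskip\noindent{\bf Proof.} For $0\le s\le t$ let $Z_s(z)=g_{t-s}(g_t^{-1}(z+\xi(t)))-\xi(t-s)$. Then $Z_0(z)=z$, the map $Z_t$ determines the state, and
$$dZ_s=-\frac2{Z_s}\,ds+\sqrt\kappa\,d\tilde B(s)+\tilde b(s)\,ds,\qquad\tilde b(s)=b(t-s),$$
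for a Brownian motion $\tilde B$. Write $Z_s=z+c_0+c_1z^{-1}+\cdots$. For fixed $n$, the vector $c=(c_0,\dots,c_n)$ solves
\begin{equation}\label{jets}
dc_0=\sqrt\kappa\,d\tilde B+\tilde b\,ds,\qquad dc_j=Y_j(c)\,ds,\quad1\le j\le n,
\end{equation}
where $Y_j$ is a polynomial in the $c_i$ with $i<j$. The coefficients generate the $\sigma$-algebra of states. So it suffices to bound the Hellinger distance between the two laws of $c(t)$, uniformly in $n$. That distance is lower semicontinuous under weak convergence. Hence we may assume that $b$ is continuous, and start (\ref{jets}) from an independent Gaussian vector of small covariance, provided the bound does not depend on the covariance.

The solution then consists of the coefficients of the formal series $Z_s\circ\Gamma$, where $\Gamma=z+\sum_{j\le n}c_j(0)z^{-j}$. The map $c(0)\mapsto c(s)$ is triangular with Jacobian $1$. It and its inverse are polynomial, with coefficients that have all moments. So $c(s)$ has a positive Schwartz density. Call it $q$, and call it $h$ when $b=0$. With $\pa=\pa/\pa c_0$,
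$$\pa_sq=\tfrac\kappa2\pa^2q-Y\cdot\nabla q-\tilde b\,\pa q,\qquad\pa_sh=\tfrac\kappa2\pa^2h-Y\cdot\nabla h.$$
Let $m=q+h$, $\theta=q/m$, $\phi=qh/m$, and $A(s)=\int\phi\,dc$. Then
$$\pa\phi=(1-\theta)^2\pa q+\theta^2\pa h,\qquad\pa^2\phi=(1-\theta)^2\pa^2q+\theta^2\pa^2h-2m(\pa\theta)^2.$$
Since $Y$ is divergence free, it follows that
\begin{equation}\label{energy}
A'(s)=\kappa\int m(\pa\theta)^2+\tilde b(s)\int\theta^2\,\pa h.
\end{equation}

Fix $s$ and $r>0$, and let $e_0$ be the unit vector in the direction of $c_0$. Starting the chain from $w$ instead of $0$ adds $w$ to $Z_s$, and so adds $we_0$ to $c(s)$. By Lemma \ref{loss}, the function $h_*(c)=\inf_{|w|\le r}h(c-we_0)$ satisfies
$$\int(h-h_*)\le\lambda:=C(r/\sqrt s)^a.$$
Let $\chi$ be a smooth probability density supported in $[-r,r]$ with $\int|\chi'|\le C/r$. Put $h_2(c)=\int\chi(w)h_*(c-we_0)\,dw$ and $h_1=h-h_2$. Since $h_*(c-we_0)\le h(c)$ for $|w|\le r$, we have $0\le h_1\le m$ and $\int h_1\le\lambda$. Since $\int\chi'=0$,
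$$\pa h_2(c)=\int\chi'(w)\big(h_*(c-we_0)-h(c)\big)\,dw,$$
and so $\int|\pa h_2|\le C\lambda/r$. Integrating the term with $h_1$ by parts, we get
$$\Big|\int\theta^2\pa h\Big|\le2\int|\pa\theta|\,h_1+\frac{C\lambda}r\le2\sqrt\lambda\Big(\int m(\pa\theta)^2\Big)^{1/2}+\frac{C\lambda}r.$$
Thus (\ref{energy}) gives $A'\ge-C\lambda(\tilde b^2+|\tilde b|/r)$. Choosing $r=1/|\tilde b(s)|$ yields
$$A'(s)\ge-C|\tilde b(s)|^{2-a}s^{-a/2},$$
which also holds when $\tilde b(s)=0$. Finally $A(0)=1/2$, and
$$\int(\sqrt q-\sqrt h)^2\le\int\frac{(q-h)^2}m=2-4A.\qquad\Box$$

\subsection{The final hull}
We return to (\ref{sde}). Constants may now depend on $\vec\rho$. The {\it record} at time $t$ is the state if $t<T$, and the final hull otherwise.

\begin{Lemma}\label{step}
There is $c_0>0$ with the following property. Fix a state at time $t<T$, let $d=1\wedge\min_j|\xi(t)-p_j(t)|$, and let $\delta\le c_0d^2$. The conditional laws of the record at time $t+\delta$, with and without drift, satisfy
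$$H^2\le C\big(E+e^{-cd^2/\delta}\big),\qquad E=\int_t^{t+\delta}\frac{|b(u)|^{2-a}}{(t+\delta-u)^{a/2}}\,du.$$
\end{Lemma}
{\bf Proof.} We may assume $E\le1$. H\"older's inequality gives
$$\int_t^{t+\delta}|b|\le\sqrt\delta\,E^{1/(2-a)}\le\sqrt{\delta E}.$$
Let $P_b^\rho$ be the law of $\xi$ on $[t,t+\delta]$, and let $P_b$ be its law when the forces are removed. Let $\mathcal G$ be the event that $|\xi-\xi(t)|\le d/4$ throughout this interval. Until this inequality fails, the force points stay at distance at least $3d/4$ from $\xi$, so $F=\sum_j\rho_j/(\xi-p_j)$ satisfies $|F|\le C/d$. If $c_0$ is small, the two drift terms move $\xi$ by at most $d/8$. Hence $\mathcal G^c$ has probability at most $Ce^{-cd^2/\delta}$ under each of $P_b^\rho,P_0^\rho,P_b,P_0$.

Let $M=M^{\vec\rho}(t+\delta)/M^{\vec\rho}(t)$. It is a function of the new state. On $\mathcal G$, every factor in (\ref{M}) changes by a bounded ratio, so $M\le C$. Hence $M$ agrees on $\mathcal G$ with a bounded function $\tilde M\ge0$ of the new state. By It\^o's formula, $\log M=\frac1\kappa\int F\,d\xi-\frac1{2\kappa}\int F^2du$. So on $\mathcal G$ Girsanov's theorem gives
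$$\frac{dP_0^\rho}{dP_0}=\tilde M,\qquad\frac{dP_b^\rho}{dP_b}=\tilde M\exp\Big(-\frac1\kappa\int Fb\,du\Big)=\tilde M\,(1+O(\sqrt E)).$$
The two laws of the record are therefore within squared Hellinger distance $C(E+e^{-cd^2/\delta})$ of $\tilde MS_0$ and $\tilde MS_b$, where $S_0$ and $S_b$ now denote the laws of the new state under $P_0$ and $P_b$. Theorem \ref{fixed} gives $H(\tilde MS_b,\tilde MS_0)^2\le CE$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{stable}.} Let $\vartheta>0$ be small, and let $t_0$ be uniform on $(0,\vartheta)$ and independent of $B$. As long as $t_k<T$, put
$$d_k=1\wedge\min_j|\xi(t_k)-p_j(t_k)|,\qquad\delta_k=\vartheta d_k^{2/a},\qquad t_{k+1}=t_k+\delta_k.$$
Together with $t_0$, the records at the times $0,t_0,t_1,\dots$ form a Markov chain, which we freeze once a final hull is recorded. If that never happens, then $t_k\to\infty$ or $d_k\to0$, and in both cases $t_k\uparrow T$. So the chain determines the final hull. We apply Lemma \ref{chain}, with the bounds of Lemma \ref{step}. All probabilities below refer to the process without drift, for which $T<\infty$ a.s.

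Since $2/a>2$, we have $e^{-cd_k^2/\delta_k}\le C\vartheta\delta_k$. Including the step $[0,t_0]$, the exponential terms therefore add up to at most $C\vartheta(T+1)$. The terms $E$ add up to
$$\Sigma(b)=\int_0^\infty W(u-t_0)\,|b(u)|^{2-a}\,du.$$
Here $W(s)=|s|^{-a/2}$ on $[-\vartheta,0)$, $W(s)=(t_{k+1}-t_0-s)^{-a/2}$ on $[t_k-t_0,t_{k+1}-t_0)$, and $W=0$ elsewhere. We show that $\Sigma(b)\to0$ in probability.

The function $W$ has bounded support, and
$$\int W=C\vartheta^{1-a/2}+C\vartheta^{-a/2}\sum_k\frac{\delta_k}{d_k}.$$
By the conditional Borel--Cantelli lemma, the event $\mathcal G$ of Lemma \ref{step} fails in only finitely many steps. In every other step with $d_k<1$, some force point stays within $2d_k$ of $\xi$. Also $\int_0^Tdt/|\xi-p_j|=|p_j(T^-)-p_j|/2$, which is finite because the final hull is bounded. Hence $\int W<\infty$ a.s.

The function $W$ depends only on the vector $y=(p_j(t_0)-\xi(t_0))_j$, replaced by a cemetery point if $T\le t_0$, and on the increments of $B$ after $t_0$. The process $(p_j-\xi)_j$ is a diffusion on the set of vectors with distinct nonzero coordinates. Its noise field is a multiple of $V_1=\sum_j\pa_j$, and its drift field is $\sum_j2y_j^{-1}\pa_j$ modulo $V_1$. Repeated brackets with $V_1$ give the fields $\sum_jy_j^{-i}\pa_j$, $2\le i\le N+1$, modulo $V_1$. These span $\R^N$ by Vandermonde's determinant. By H\"ormander's theorem (\cite{Hor}), $(t_0,y)$ has a density on $\{t_0<T\}$. So the law of $(t_0,W)$ is absolutely continuous with respect to the product of its marginals. Under that product, if $W$ vanishes beyond $n$, then
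$$\EE[\Sigma(b)\mid W]\le\frac1\vartheta\Big(\int W\Big)\int_0^{n+\vartheta}|b|^{2-a}\to0.$$
Thus $\Sigma(b)\to0$ in probability under the product, and so also under the true law.

Lemma \ref{chain} now gives, for every $\eps\in(0,1)$,
$$\limsup_{b\to0}\|\QQ_b-\QQ_0\|\le C\big(\sqrt\eps+\PP[C\vartheta(T+1)>\eps/2]\big).$$
Let $\vartheta\to0$ and then $\eps\to0$. $\Box$

\section{Applications}\label{appli}
\subsection{Duality with drift}
\begin{Theorem}\label{main}
Let $\kappa>4$. Add a drift $b$ to the SLE$(\kappa;\vec\rho(\kappa))$ process of Proposition \ref{dual1}, and let $\mu_b$ be the law of the outer boundary of its final hull. Let $\mu'$ be the law of the image of the SLE$(\kappa';\vec\rho(\kappa'))$ trace of that proposition. Write $L^p=L^p[0,\infty)$.

If $1+4/\kappa\le p<2$, then
\begin{enumerate}
\item[(i)] $\|\mu_b-\mu'\|\to0$ as $\|b\|_p\to0$;
\item[(ii)] $\mu'\ll\mu_b$ for every $b\in L^p$;
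\item[(iii)] $\mu_b$ and $\mu'$ are equivalent for a residual set of $b\in L^p$;
\item[(iv)] they are not equivalent for some $b\in L^p$.
\end{enumerate}
If $1\le p<1+4/\kappa$, then
\begin{enumerate}
\item[(v)] $\mu_b\perp\mu'$ for a residual set of $b\in L^p$. In particular (i), (ii) and (iii) all fail.
\end{enumerate}
\end{Theorem}
{\bf Proof.} (i) We have $\mu_0=\mu'$ by Proposition \ref{dual1}, and convergence in $L^p$ implies convergence in $L^{2-a}_{\rm loc}$. So Theorem \ref{stable} applies.

(ii) Let $b_n(t)=b(t)$ if $|b(t)|>n$ or $t>n$, and $b_n(t)=0$ otherwise. Then $b-b_n\in L^2$ and $\|b_n\|_p\to0$. If $\mu_b(A)=0$, then $\mu_{b_n}(A)=0$ by (\ref{CM}), and so $\mu'(A)=0$ by (i).

(iii) Let $s(b)=\sup\{\mu_b(A):\mu'(A)=0\}$. For $b_0\in L^2\cap L^p$, (\ref{CM}) gives
$$s(b_0+b)^2\le e^{\|b_0\|_2^2/\kappa}\|\mu_b-\mu'\|.$$
By (i), the set $\{s<1/n\}$ contains a neighborhood of every such $b_0$, and hence a dense open set. So $s=0$ on a residual set. Together with (ii), this gives equivalence.

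(iv) Choose $\lambda\in(1-1/p,1/2)$, $\psi_0\in(p_2-x_2,\,p_2-p_3)$, and a small $t_0>0$. Let $\psi(t)=\psi_0(1-t/t_0)^\lambda$. Let $b=-\psi'$ on $[0,t_0)$ and $b=0$ afterwards, so that $b\in L^p$. Put $Y=p_2(t)-\xi(t)$. Then $Y(0)=c_1\psi_0$ with $c_1<1$. While $Y\le\psi$, the other force points are at distance at least $p_2-p_3-\psi_0$ from $\xi$, so the drift of $Y-\psi$ is at most $C/Y$. With positive probability, $\sqrt\kappa|B(t)-B(s)|\le|t-s|^\lambda$ on $[0,t_0]$. Suppose that on this event $Y$ reaches $\psi$ before $T\wedge t_0$. Let $s$ be the last time before the first such visit at which $Y=c_1\psi$, and put $v=1-s/t_0$. Then
$$(1-c_1)\psi_0v^\lambda\le Ct_0v^{1-\lambda}+t_0^\lambda v^\lambda,$$
which is false for small $t_0$. So $Y<\psi$ up to $T\wedge t_0$. Hence $T\le t_0$ and $Y(T^-)=0$, which means that the final hull reaches or encloses $p_2$. This has probability zero under $\mu'$.

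(v) Let $b$ belong to the residual set of Lemma \ref{flat} with $x=x_2$. By Girsanov's theorem, the conclusion of that lemma holds a.s.\ for our process at all rational times $q<T$. Unbounded hulls form a $\mu'$-null event, so suppose that $K(T^-)$ is bounded. Then $T<\infty$. Each force point moves monotonically in a bounded set, so by (\ref{sde}) the function $\xi$ extends continuously to $T$. By Carath\'eodory's kernel theorem, $\HH\setminus K(T)$ is the unbounded component of $\HH\setminus\overline{K(T^-)}$. Thus the outer boundary determines $g_T$.

Choose nondegenerate compact intervals $I'\subset(\alpha_-(T),\alpha_+(T))\setminus\{\xi(T)\}$ and $I$ in the interior of $I'$. As $q\uparrow T$, the hull $g_q(K(T)\setminus K(q))$ shrinks to the point $\xi(T)$. So for rational $q$ close to $T$, we have $I\subset(\alpha_-(q),\alpha_+(q))\setminus\{\xi(q)\}$, and $g_T\circ g_q^{-1}$ carries $I$ into $I'$. Hence $g_T^{-1}(I')\supset g_q^{-1}(I)$ is $r$-flat for infinitely many $r$. Under $\mu'$, every compact interval in the interior of the base corresponds to a compact subarc of the crosscut in $\HH$. By Lemma \ref{noflat}, a.s.\ no such interval has this property. $\Box$

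\medskip\noindent{\bf Remark.} The proofs of (i)--(iii) use only Theorem \ref{stable} and (\ref{CM}). They hold, with $\mu_0$ in place of $\mu'$, for all forces and distinct force points for which the final hull is a.s.\ bounded. So every duality identity for such a hull extends in the same way. Taking a single force point with force $0$ gives the extension of Proposition \ref{dual2}.

\subsection{L\'evy driving functions}
Lemma \ref{loss} also handles jumps.

\begin{Theorem}\label{levy}
Let $\nu$ be a L\'evy measure with $\int(1\wedge|x|^{1-4/\kappa})\,\nu(dx)<\infty$. Let $\xi$ be $\sqrt\kappa B$ plus the sum of independent Poisson jumps of intensity $dt\,\nu(dx)$. Let $\xi^\eps$ be obtained by deleting the jumps of size at most $\eps$. For every $t>0$, the law of the state at time $t$ for $\xi^\eps$ converges in total variation to that for $\xi$ as $\eps\to0$.
\end{Theorem}
{\bf Proof.} Identify a state with the map $z\mapsto g_t^{-1}(z+\xi(t))$. Running chains one after another composes these maps; write $*$ for the resulting convolution of measures. Let $P_s$ be the law of the standard SLE$(\kappa)$ state at time $s$, and let $\Delta_x$ be the point mass at $z\mapsto z+x$. Put $N_\eps=\int_{|x|>\eps}(\Delta_x-\Delta_0)\,\nu(dx)$. Since $\xi^\eps$ jumps at a finite rate, Duhamel's formula gives the law of its state as
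$$\sum_{n\ge0}\int_{s_0+\dots+s_n=t}P_{s_0}*(N_\eps*P_{s_1})*\dots*(N_\eps*P_{s_n})\,ds_1\cdots ds_n.$$
By Lemma \ref{loss}, $\int\|(\Delta_x-\Delta_0)*P_s\|\,\nu(dx)\le Cs^{-a/2}$ for $s\le t$, where $C$ depends on $t$ and $\nu$. So the $n$-th term has norm at most $C^n/\Gamma(1+n(1-a/2))$, and the series converges in total variation as $\eps\to0$ by dominated convergence. The limit is the law for $\xi$, because $\xi^\eps\to\xi$ uniformly on $[0,t]$. $\Box$

\medskip
The hull of $\xi^\eps$ is composed of finitely many standard SLE$(\kappa)$ hulls, whose boundaries are SLE$(\kappa')$-type curves (\cite{Z2}, \cite{MS4}). By Theorem \ref{levy}, the boundary of the hull of $\xi$ therefore a.s.\ consists of finitely many conformal images of arcs of such curves, even when the jump times are dense. This covers stable jumps of every index less than $1-4/\kappa$. We do not claim that the condition on $\nu$ is necessary.

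\end{document}
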